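\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[The steady compressible Prandtl layer]{A Short Construction of the Steady Compressible Prandtl Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the steady boundary layer of a heat conducting gas, the velocity and the temperature solve a strongly coupled system which degenerates at the wall. Guo and Wang proved local-in-$x$ existence and high regularity for this system through a hierarchy of quotient and pseudo entropy estimates for a regularized problem. We give a short proof of their theorem, which asks for two derivatives less and yields two more. Labelling streamlines by their inflow height makes the system local, and its linearization at the inflow profile is triangular to leading order. One energy inequality for this $x$-independent operator and a contraction in a Banach algebra then produce the solution.
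\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The steady flow of a viscous, heat conducting ideal gas along a flat wall is described, for $(x,Y)\in(0,L)\times\R_+$, by the Navier-Stokes equations
\begin{equation}\label{NS}
\begin{cases}
\operatorname{div}(\rho U)=0,\\
\rho\,U\cdot\nabla U+\nabla p=\varepsilon\big(\mu\Delta U+\lambda\nabla\operatorname{div}U\big),\\
\rho\,U\cdot\nabla T+p\operatorname{div}U=\varepsilon\big(\kappa\Delta T+\frac{\mu}{2}|\nabla U+\nabla U^t|^2+(\lambda-\mu)|\operatorname{div}U|^2\big),
\end{cases}
\end{equation}
with $p=\rho T$, $\mu,\kappa>0$ and $0<\varepsilon\ll1$. On the wall $\{Y=0\}$ the velocity vanishes, and the temperature obeys a Neumann condition (NBC) or a Dirichlet condition (DBC).

\smallskip
\noindent$\bullet$ {\it The mismatch with the Euler flow:} Any shear flow with $p\equiv1$ solves \eqref{NS} for $\varepsilon=0$. Its wall velocity $u_e>0$ and wall temperature $T_e>0$ do not fit the viscous boundary conditions.

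\smallskip
\noindent$\bullet$ {\it The velocity and thermal layers:} Both defects are corrected in a layer of thickness $\sqrt\varepsilon$. One sets $y=Y/\sqrt\varepsilon$ and $U=(u,\sqrt\varepsilon\,v)$, and keeps the leading terms. The pressure is then constant across the layer, so that $\rho=1/T$.

\subsection{The compressible Prandtl equations}
The resulting system in $(0,L)\times\R_+$ is
\begin{equation}\label{P}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\qquad \rho=1/T,\\
\rho(uu_x+vu_y)=\mu u_{yy},\\
2\rho(uT_x+vT_y)=\kappa T_{yy}+\mu u_y^2,
\end{cases}
\end{equation}
where the factor $2$ comes from $u_x+v_y=\rho(uT_x+vT_y)$. It is supplemented with
\begin{equation}\label{BC}
\begin{cases}
(u,T)|_{x=0}=(u_0,T_0),\qquad (u,v)|_{y=0}=(0,0),\qquad \lim\limits_{y\to\infty}(u,T)=(u_e,T_e),\\
T_y|_{y=0}=0\ \text{ for NBC},\qquad T|_{y=0}=T_b(x)\ \text{ for DBC}.
\end{cases}
\end{equation}
Our aim is a simple proof of the following form of the main theorem of Guo-Wang \cite[Theorem 1.1]{GW}.

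\begin{theorem}\label{thm}
Let $m\ge1$ be an integer, $l>1$ and $w(y)=(1+y)^l$. Let $u_0,T_0\in C^{2m+4}([0,\infty))$ and $T_b\in C^{m+3}([0,1])$ satisfy, for some $c_0>0$,
\begin{gather}
u_0(0)=0,\qquad u_0(y)\ge c_0\min\{y,1\},\qquad T_0(y)\ge c_0,\label{pos}\\
\mathbf I:=\|T_b\|_{C^{m+3}}+\sum_{j=0}^{2m+4}\|w\,\pa_y^j(u_0-u_e,T_0-T_e)\|_{L^\infty}<\infty.\label{I}
\end{gather}
Suppose that the corner compatibility conditions {\rm(C1)-(C2)} of Section \ref{sec-comp} hold, and let $\mathbf K$ be their size \eqref{K}. Then there are $L\in(0,1]$ and $C>0$, depending only on $\mathbf I,\mathbf K,c_0$ and the parameters $m,l,\mu,\kappa,u_e,T_e$, such that \eqref{P}-\eqref{BC} has a classical solution on $[0,L]\times[0,\infty)$ with
\begin{gather}
u\ge C^{-1}\min\{y,1\},\qquad T\ge C^{-1},\label{low}\\
u_y\ge\tfrac12u_0'(0)>0\ \text{ on }[0,L]\times[0,y_0],\qquad u_{yy}|_{y=0}=u_{yyy}|_{y=0}=0,\label{wall}
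\end{gather}
where $y_0>0$ depends only on $u_0$, and
\begin{equation}\label{est}
\sum_{2i+j\le2m}\|\pa_x^i\pa_y^jv\|_{L^\infty}+\sum_{2i+j\le2m+2}\|w\,\pa_x^i\pa_y^j(u-u_e,T-T_e)\|_{L^\infty}\le C.
\end{equation}
These derivatives are continuous, and $v(0,\cdot)$ is given by \eqref{v0}. There is no other classical solution which satisfies, with some constant, \eqref{low} and the case $m=1$ of \eqref{est}.
\end{theorem}

\begin{remark}\label{rem}
We compare the statement with \cite[Theorem 1.1]{GW}.

(a) There, $m$ and $l$ are large, the data have $2m+6$ derivatives, and $(u,T)$ is bounded for $2i+j\le2m$. Positivity of $T_0$, and of $u_0$ for $y>0$, is implicit in \cite{GW}. Together with $u_0'(0)>0$ it gives \eqref{pos}.

(b) The compatibility hypothesis of \cite[Section 2.1]{GW} is that the $x$-derivatives of the solution at $x=0$, computed from the equations, are well defined up to the corner, to order $2m+6$. Its details are omitted there. Conditions (C1)-(C2) spell it out, to order $2m+4$ only (an $x$-derivative counts twice).

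(c) In \cite[Section 2.7]{GW} the norms of these initial derivatives are absorbed in a constant written $C(\mathbf I)$. We display them as $\mathbf K$ because this dependence cannot be removed, see Remark \ref{remK}.

(d) The linear Prandtl and Euler correctors of \cite[Theorems 1.2, 1.3]{GW} are built on top of this solution. We do not revisit them.
\end{remark}

\subsection{Streamline coordinates and a single energy estimate}
The obstacles in \eqref{P} are the loss of one $x$-derivative in $v$ and the vanishing of $u$ at the wall. In \cite{GW} the degeneracy is regularized, and bounds uniform in the regularization are derived for the quotient $q=v/u$ and the pseudo entropy $\pa_x^kT+\pa_x^{k-1}q\,T_y$. This takes fifteen lemmas and propositions, largely devoted to commutators.

Both quantities are derivatives along streamlines. Indeed, for $D=\pa_x+q\pa_y$ one has
\[
q_y=-D\log(\rho u),\qquad D^kT=\pa_x^kT+\pa_x^{k-1}q\,T_y+\cdots.
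\]
We therefore take as vertical coordinate the height $z$ at which a streamline enters the domain. Then $D$ becomes $\pa_x$, the unknown $v$ disappears, and \eqref{P} reads
\begin{equation}\label{Lag}
\sigma u_x=\mu(au_z)_z,\qquad 2\sigma T_x=\kappa(aT_z)_z+\mu au_z^2,\qquad \sigma:=\frac{u_0}{T_0},\quad a:=\frac{u/u_0}{T/T_0}.
\end{equation}
Three observations solve this system.

\smallskip
1. The nonlinear terms are rational functions of $\xi=(u/u_0,T/T_0,u_z,T_z)$, regular at the initial value of $\xi$. Once $\xi$ is placed in a Banach algebra, their estimates reduce to a geometric series.

2. The linearization at $(u_0,T_0)$ is coercive. Its singular term has a good sign, and the temperature enters the velocity equation only at lower order. As this operator does not depend on $x$, its basic energy estimate controls all $x$-derivatives, with no commutator and no regularization.

3. In the variable $t=x/L\in[0,1]$, inverting the linearization costs a factor $L^{-1/2}$, whereas the nonlinear remainder has Lipschitz constant $O(L)$.

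\smallskip
The only existence theorem for differential equations that we quote is Lions' theorem on linear variational evolution equations.

\subsection{Literature review}
For the steady incompressible Prandtl equations, Oleinik constructed classical solutions by the von Mises transformation and the maximum principle, see \cite{OS}. Guo-Iyer \cite{GI} obtained higher regularity by quotient estimates, and Wang-Zhang \cite{WZ} proved smoothness for $x>0$ under a favorable pressure gradient. Guo-Wang \cite{GW} extended the quotient method to \eqref{P}, in support of their justification of the boundary layer expansion for \eqref{NS} in \cite{GW2}. We know of no other proof of their theorem. For unsteady compressible layers we refer to \cite{WXY,WZh}.

The tools used below have earlier sources. The coordinate $z$ is a reparametrization of the von Mises variable. Energy estimates in von Mises variables were developed by Iyer \cite{Iyer}, and the velocity part of Lemma \ref{lem-energy} is the analogue of a weighted estimate of Li-Wang \cite{LW} (their case $\lambda=1$). Lagrangian labels, with a degenerate initial weight and higher order Hardy inequalities, are familiar from the physical vacuum problem, see Coutand-Shkoller \cite{CS}. Solving a degenerate parabolic equation by linearization and maximal regularity is the approach of Angenent \cite{An}, and uniformly local Sobolev norms go back to Kato \cite{Ka}. What we add is the observation that the coupled system \eqref{P} fits such a scheme, at every order of regularity, with only the basic energy inequality as input.

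\smallskip
\noindent{\it Organization of the paper:} Section \ref{sec2} contains the proof of Theorem \ref{thm}. Appendix \ref{app} translates the compatibility conditions into the streamline coordinates.

\section{Construction of the Compressible Prandtl Layer}\label{sec2}
Throughout, we write
\[
N:=m+2\ge3,\qquad W:=(u,T),\qquad W_0:=(u_0,T_0),\qquad W_e:=(u_e,T_e).
\]
Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on the quantities listed in Theorem \ref{thm}. They are independent of $L\in(0,1]$ until $L$ is fixed in Section \ref{sec-concl}.

\subsection{Compatibility conditions at the corner}\label{sec-comp}
Let $q=v/u$ and $D=\pa_x+q\pa_y$. For $y>0$, the system \eqref{P} is equivalent to
\begin{equation}\label{DW}
DW=S:=\frac Tu\Big(\mu u_{yy},\ \frac\kappa2T_{yy}+\frac\mu2u_y^2\Big),\qquad q_y=\frac{S_2}{T}-\frac{S_1}{u}.
\end{equation}
We denote by $\hat f_k(y)$ the value of $\pa_x^kf$ at $x=0$, computed from \eqref{DW} by the Leibniz rule. Thus $\hat W_0=W_0$, and $\hat W_0,\dots,\hat W_k$ determine $\hat S_k$ and $\hat q_k'$. If the integral below converges, we continue with
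\begin{equation}\label{rec}
\hat q_k:=\int_0^y\hat q_k',\qquad \hat W_{k+1}:=\hat S_k-\sum_{j=0}^k\binom kj\hat q_j\hat W_{k-j}'.
\end{equation}
The first step is the formula of \cite{GW} for the inflow normal velocity,
\begin{equation}\label{v0}
v(0,y)=u_0\hat q_0=u_0(y)\int_0^y\Big(\frac{\kappa T_0''+\mu|u_0'|^2}{2u_0}-\frac{\mu T_0u_0''}{u_0^2}\Big).
\end{equation}
The compatibility conditions are the following.
\begin{itemize}
\item[(C1)] The functions $\hat q_0,\dots,\hat q_{N-2}$ are defined, and for $0\le k<N$, as $y\to0$,
\[
\hat u_k\to0,\qquad \hat T_k'\to0\ \text{ for NBC},\qquad \hat T_k\to T_b^{(k)}(0)\ \text{ for DBC}.
\]
\item[(C2)] $\sqrt y\,\hat S_{N-1}\in L^2(0,1)$.
\end{itemize}
Their size is the finite number
\begin{equation}\label{K}
\mathbf K:=\sum_{k\le N-1}\|\hat W_k\|_{L^\infty(0,1)}+\sum_{k\le N-2}\|\hat q_k\|_{L^\infty(0,1)}+\|\sqrt y\,\hat S_{N-1}\|_{L^2(0,1)}.
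\end{equation}
Condition (C2) holds in particular if the next terms $\hat q_{N-1}$ and $\hat W_N$ are defined and bounded near $y=0$, see Step 1 in Appendix \ref{app}. It plays the role of the initial quotient and pseudo entropy energies of top order in \cite[Section 2.7]{GW}.

\subsection{Reformulation and functional spaces}

\subsubsection{Streamline formulation}
For a solution of \eqref{P}-\eqref{BC}, the stream function $\psi=\int_0^y\rho u$ satisfies $\psi_x=-\rho v$. The streamline $y=\gamma(x,z)$ issuing from $(0,z)$ is defined by
\begin{equation}\label{psi}
\psi(x,\gamma(x,z))=\int_0^z\sigma,\qquad\text{whence}\qquad \gamma_x=q,\quad \gamma_z=\frac1a.
\end{equation}
In the variables $(x,z)$, the operators $D$ and $\pa_y$ become $\pa_x$ and $a\pa_z$, and $\rho u=a\sigma$. This gives \eqref{Lag}. For $h=(h_1,h_2)$ and $\xi\in\R^4$ put
\[
\cJ h:=\Big(\frac{h_1}{u_0},\frac{h_2}{T_0},h_{1z},h_{2z}\Big),\qquad
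F(\xi):=\frac{\xi_1}{\xi_2}\Big(\mu\xi_3,\frac\kappa2\xi_4\Big),\qquad
G(\xi):=\frac{\xi_1}{\xi_2}\Big(0,\frac\mu2\xi_3^2\Big).
\]
The problem to be solved is then
\begin{equation}\label{NL}
\begin{cases}
\sigma W_x=\pa_zF(\cJ W)+G(\cJ W),\qquad W|_{x=0}=W_0,\\
u|_{z=0}=0,\qquad T_z|_{z=0}=0\ \text{ for NBC},\qquad T|_{z=0}=T_b\ \text{ for DBC}.
\end{cases}
\end{equation}
We linearize at $\xi^0:=\cJ W_0=(1,1,u_0',T_0')$. With $\alpha:=h_1/u_0-h_2/T_0$,
\begin{equation}\label{AB}
\begin{split}
Ah&:=F'(\xi^0)\cJ h=\Big(\mu(h_{1z}+u_0'\alpha),\ \frac\kappa2(h_{2z}+T_0'\alpha)\Big),\\
Bh&:=G'(\xi^0)\cJ h=\Big(0,\ \mu u_0'h_{1z}+\frac\mu2|u_0'|^2\alpha\Big).
\end{split}
\end{equation}
The remainder is $R(\zeta):=(F,G)(\xi^0+\zeta)-(F,G)(\xi^0)-(F,G)'(\xi^0)\zeta$.

\subsubsection{Functional spaces}
Let $t=x/L\in[0,1]$ and $I_n=(n,n+2)$ for $n=0,1,2,\dots$. For scalar or vector valued functions $f(t,z)$ and $b(z)$, define
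\[
\|f\|_{\cA}:=\sup_n w(n)\Big(\|f\|_{H^N_tL^2(I_n)}+\|f\|_{H_t^{N-1}H^1(I_n)}\Big),\qquad
[b]:=\sup_nw(n)\|\sqrt\sigma\,b\|_{L^2(I_n)}.
\]
Let $\cA$ be the corresponding Banach space. The Sobolev embedding in $t$ gives
\begin{equation}\label{emb}
\|f\|_{C_t^{N-1}L^2(I_n)}+\|f\|_{C_t^{N-2}H^1(I_n)}\lesssim w(n)^{-1}\|f\|_{\cA}.
\end{equation}
We denote by $\cA_0$ the closed subspace on which $\pa_t^kf|_{t=0}=0$ for all $k<N$.

\begin{lemma}\label{lem-alg}
We have $\|fg\|_{\cA}\lesssim\|f\|_{\cA}\|g\|_{\cA}$, and $\cA_0$ is an ideal of $\cA$. For $\zeta,\tilde\zeta$ sufficiently small in $\cA$,
\begin{equation}\label{R}
\|R(\zeta)-R(\tilde\zeta)\|_{\cA}\lesssim\big(\|\zeta\|_{\cA}+\|\tilde\zeta\|_{\cA}\big)\|\zeta-\tilde\zeta\|_{\cA},
\end{equation}
and $R(\zeta)-R(\tilde\zeta)\in\cA_0$ whenever $\zeta-\tilde\zeta\in\cA_0$.
\end{lemma}

\begin{proof}
The space $H^1(I_n)$ is an algebra, hence so is $H_t^{N-1}H^1(I_n)$. It remains to bound $\pa_t^if\,\pa_t^{N-i}g$ in $L^2_tL^2(I_n)$. If $i=0$ or $i=N$, the undifferentiated factor is bounded. If $0<i<N$, the first factor lies in $L^2_tL^\infty(I_n)$ and the second in $L^\infty_tL^2(I_n)$. The ideal property follows from the Leibniz rule.

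Expanding $(1+\zeta_2)^{-1}$, we write $R(\zeta)$ as a convergent power series in $\zeta$ which starts with quadratic terms. Its coefficients are polynomials in $u_0',T_0'\in\cA$. The last two assertions follow term by term.
\end{proof}

\subsubsection{Division by $u_0$}
On $[0,2]$ we have $u_0=z\omega$ with $\omega\in C^{2N-1}$ and $\omega\ge c_0/2$. For $f(0)=0$ and any $p$,
\begin{equation}\label{avg}
\frac{f(z)}{z}=\int_0^1f'(sz)\,ds,\qquad
\cM p(z):=\frac1{u_0(z)^2}\int_0^zu_0p=\frac1{\omega(z)^2}\int_0^1s\,(\omega p)(sz)\,ds.
\end{equation}
The dilation $p\mapsto p(s\,\cdot)$ has norm at most $s^{-1/2}$ on $H^j$ and at most $1$ on $C^j$. Hence, on $(0,1)$ and on $I_0$, we have Hardy's inequality
\begin{equation}\label{Hardy}
\|f/z\|_{H^j}\le2\|f'\|_{H^j}\qquad\text{if }f(0)=0,
\end{equation}
and $\cM$ is bounded on $H^1(I_0)$ and on $C^j([0,2])$ for $j\le2N-1$.

\subsubsection{The Taylor coefficients at the inflow}
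Differentiating \eqref{NL} at $x=0$ defines functions $W_k=(u_k,T_k)$ of $z>0$ through
\begin{equation}\label{Wk}
\sigma W_{k+1}=\pa_zF^k+G^k,\qquad
(F^k,G^k):=\pa_x^k\Big|_{x=0}(F,G)\Big(\sum_{j\le k}\frac{x^j}{j!}\cJ W_j\Big),\qquad 0\le k<N.
\end{equation}
The next lemma restates (C1)-(C2). It concerns the data alone, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-data}
For $0\le k<N$ we have $u_k(0)=0$, and $T_k'(0)=0$ for NBC or $T_k(0)=T_b^{(k)}(0)$ for DBC. Moreover, regarding $W_k$ as constant in $t$,
\begin{equation}\label{data}
\sum_{1\le k<N}\|\cJ W_k\|_{\cA}+[W_N]\lesssim1.
\end{equation}
\end{lemma}

\subsection{Estimates for the linear problem}
Let $V=H_0^1(\R_+)\times H^1(\R_+)$ for NBC and $V=H_0^1(\R_+)^2$ for DBC. On $\R^2$ we use the scalar product $h\cdot\tilde h:=\Lambda h_1\tilde h_1+h_2\tilde h_2$, where $\Lambda\ge1$ is chosen below. Let $H=L^2(\R_+,\sigma\,dz;\R^2)$, so that $V\subset H\subset V'$ densely. By \eqref{Hardy}, the form
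\[
\fb(h,\tilde h):=\int_0^\infty\big(Ah\cdot\tilde h_z-Bh\cdot\tilde h\big)\,dz
\]
is continuous on $V$. A weak solution of
\begin{equation}\label{lin}
L^{-1}\sigma\eta_t=\pa_z(A\eta+f)+B\eta+g
\end{equation}
is a function $\eta\in L^2_tV\cap H^1_tV'\subset C_tH$ such that, for almost every $t$ and all $\tilde h\in V$,
\[
L^{-1}\langle\eta_t,\tilde h\rangle+\fb(\eta,\tilde h)=\int_0^\infty\big(g\cdot\tilde h-f\cdot\tilde h_z\big)\,dz.
\]
For NBC this contains the condition $(A\eta+f)_2|_{z=0}=0$ as soon as $A\eta+f$ is $H^1$ in $z$.

We use the theorem of J.-L. Lions \cite[Chapter 3]{LM}, \cite[Theorem 10.9]{Br}: {\it let $V\subset H$ be a dense and continuous inclusion of separable Hilbert spaces, and let $\fb$ be a continuous bilinear form on $V$ with $\fb(h,h)\ge c\|h\|_V^2-C\|h\|_H^2$ for some $c>0$. For each $\ell\in L^2(0,1;V')$ and each initial value in $H$, the equation $\eta_t+\fb(\eta,\cdot)=\ell$ has exactly one solution in $L^2(0,1;V)\cap H^1(0,1;V')$.}

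\subsubsection{Basic energy estimate}
Let $\phi$ be either $1$ or $e^{-|z-n|}$, so that $|\phi'|\le\phi$. We write $\|f\|_\phi^2=\int_0^\infty|f|^2\phi\,dz$.

\begin{lemma}[Energy estimate]\label{lem-energy}
For $f,g\in L^2((0,1)\times\R_+)$ and a given $\eta(0)\in H$, the system \eqref{lin} has a unique weak solution, and uniformly in $\phi$,
\begin{equation}\label{energy}
L^{-1}\sup_t\|\sqrt\sigma\eta\|_\phi^2+\int_0^1\|\cJ\eta\|_\phi^2\,dt\lesssim L^{-1}\|\sqrt\sigma\eta(0)\|_\phi^2+\int_0^1\|(f,g)\|_\phi^2\,dt.
\end{equation}
Of the hypotheses on $W_0$, only \eqref{pos} and a bound in $C^2$ are used.
\end{lemma}

\begin{proof}
1. Let $h\in V$. By \eqref{pos} and \eqref{Hardy},
\begin{equation}\label{e1}
\|h_1/u_0\|_\phi\lesssim\|h_{1z}\|_\phi+\|h_1\|_\phi,\qquad \|\cJ h\|_\phi\lesssim\|h_z\|_\phi+\|h\|_\phi.
\end{equation}
The singular term of the velocity equation has a good sign. Indeed, for $h_1\in C_c^\infty(0,\infty)$, and then by density,
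\[
\int\frac{u_0'}{u_0}h_1h_{1z}\,\phi=\frac12\int\frac{|u_0'|^2}{u_0^2}h_1^2\,\phi-\frac12\int(u_0'\phi)'\,\frac{h_1}{u_0}\,h_1\ge-C\|\cJ h\|_\phi\|h\|_\phi.
\]
Since $|Ah|+|Bh|\lesssim|\cJ h|$, we obtain from \eqref{AB} and \eqref{e1} that
\begin{align*}
\int(Ah)_1(\phi h_1)_z&\ge\mu\|h_{1z}\|_\phi^2-C\|\cJ h\|_\phi\|h\|_\phi,\\
\int\big[(Ah)_2(\phi h_2)_z-(Bh)_2\,\phi h_2\big]&\ge\frac\kappa2\|h_{2z}\|_\phi^2-C\|h_{1z}\|_\phi\|h_{2z}\|_\phi-C\|\cJ h\|_\phi\|h\|_\phi.
\end{align*}
Add $\Lambda$ times the first line to the second, with $\Lambda$ so large that the product $\|h_{1z}\|_\phi\|h_{2z}\|_\phi$ is absorbed. By \eqref{e1} and Young's inequality, $\fb(h,\phi h)\ge2c\|\cJ h\|_\phi^2-C\|h\|_\phi^2$ for some $c>0$.

Next, split $\R_+$ at $z=\delta<1$. Using $H^1(0,1)\subset L^\infty(0,1)$ on the left and $\sigma\gtrsim\delta$ on the right, we get
\[
\|h\|_\phi^2\lesssim\delta\|\cJ h\|_\phi^2+\delta^{-1}\|\sqrt\sigma h\|_\phi^2.
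\]
For small $\delta$ this yields
\begin{equation}\label{Garding}
\fb(h,\phi h)\ge c\|\cJ h\|_\phi^2-C\|\sqrt\sigma h\|_\phi^2.
\end{equation}

2. For $\phi=1$, \eqref{Garding} is the hypothesis of Lions' theorem, which provides $\eta$. The identity $2\langle\eta_t,\phi\eta\rangle=\frac d{dt}\|\sqrt\sigma\eta\|_\phi^2$ holds because $C^1([0,1];V)$ is dense in $L^2_tV\cap H^1_tV'$. Testing \eqref{lin} with $\phi\eta$, we find
\[
L^{-1}\frac d{dt}\|\sqrt\sigma\eta\|_\phi^2+c\|\cJ\eta\|_\phi^2\le C\|\sqrt\sigma\eta\|_\phi^2+C\|(f,g)\|_\phi^2.
\]
As $L\le1$, Gronwall's inequality gives \eqref{energy}.
\end{proof}

\subsubsection{Estimates for higher order derivatives}

\begin{lemma}[Elliptic estimate]\label{lem-ell}
If $h\in V$ and $Ah\in H^1(I_n)$, then $\cJ h\in H^1(I_n)$ and
\[
\|\cJ h\|_{H^1(I_n)}\lesssim\|\pa_zAh\|_{L^2(I_n)}+\|\cJ h\|_{L^2(I_n)}.
\]
\end{lemma}

\begin{proof}
The right side controls $h$ and $Ah$ in $H^1(I_n)$. By \eqref{AB}, it suffices to control $h_1/u_0$ in $H^1(I_n)$ as well. For $n\ge1$ this follows from $u_0\ge c_0$. For $n=0$, the first component of $Ah$ gives
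\[
(u_0h_1)_z=u_0p,\qquad p:=\mu^{-1}(Ah)_1+u_0'h_2/T_0\in H^1(I_0).
\]
Thus $h_1/u_0=\cM p$, and $\cM$ is bounded on $H^1(I_0)$.
\end{proof}

Let $\cX$ be the Banach space of all $h\in L^2_tV$ with $\cJ h\in\cA_0$, normed by $\|h\|_{\cX}=\|\cJ h\|_{\cA}$.

\begin{proposition}\label{prop-lin}
Let $f,g\in\cA_0$ and $[b]<\infty$. The system
\begin{equation}\label{linN}
L^{-1}\sigma h_t=\pa_z(Ah+f)+Bh+g+\frac{(Lt)^{N-1}}{(N-1)!}\,\sigma b
\end{equation}
has a weak solution $h\in\cX$, depending linearly on $(f,g,b)$, with
\begin{equation}\label{maxreg}
\|h\|_{\cX}\lesssim L^{-1/2}\|(f,g)\|_{\cA}+L^{N-1}[b].
\end{equation}
\end{proposition}

\begin{proof}
Since $l>1$, we have $\pa_t^N(f,g)\in L^2$ and $b\in H$. Let $\eta$ solve \eqref{lin} with the sources $\pa_t^Nf,\pa_t^Ng$ and with $\eta(0)=L^Nb$. Set
\[
h(t):=\int_0^t\frac{(t-s)^{N-1}}{(N-1)!}\,\eta(s)\,ds.
\]
Integrate the equation of $\eta$ from $0$ to $t$, $N$ times. This turns $\eta_t$ into $h_t-\frac{t^{N-1}}{(N-1)!}L^Nb$, and it turns $\pa_t^N(f,g)$ into $(f,g)$ because $f,g\in\cA_0$. So $h$ solves \eqref{linN}.

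Let $E:=\|(f,g)\|_{\cA}+L^{N-1/2}[b]$. We apply \eqref{energy} with $\phi=e^{-|z-n|}$ and note that $\sum_je^{-|j-n|}w(j)^{-2}\lesssim w(n)^{-2}$. This gives
\[
\|\cJ h\|_{H_t^NL^2(I_n)}+L^{-1/2}\|\sqrt\sigma h\|_{H^N_tL^2(I_n)}\lesssim E/w(n).
\]
Reading $\pa_zAh$ from \eqref{linN}, we deduce
\[
\|\pa_zAh\|_{H_t^{N-1}L^2(I_n)}\lesssim L^{-1/2}E/w(n).
\]
Lemma \ref{lem-ell}, applied to $\pa_t^kh$ for $k<N$, gives the same bound for $\cJ h$ in $H_t^{N-1}H^1(I_n)$. This proves \eqref{maxreg}, and $\cJ h\in\cA_0$ by the definition of $h$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{prop-nl}
For all sufficiently small $L$, the problem \eqref{NL} has a solution on $[0,L]\times\R_+$ with $\|\cJ W-\xi^0\|_{\cA}\lesssim L$.
\end{proposition}

\begin{proof}
{\it Step 1. An approximate solution.} Let $r=0$ for NBC, and
\[
r(x):=T_b(x)-\sum_{k<N}\frac{x^k}{k!}T_b^{(k)}(0)\qquad\text{for DBC}.
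\]
Put $\tilde r(x):=r'(x)-\frac{x^{N-1}}{(N-1)!}r^{(N)}(0)$. The derivatives of $r$ and $\tilde r$ of order less than $N$ vanish at $0$. Since $T_b\in C^{N+1}$, both $r(Lt)$ and $\tilde r(Lt)$ are $O(L^N)$ in $C^N([0,1])$. With $\mathbf e:=(0,e^{-z})$ and $x=Lt$, define
\[
P:=\sum_{k<N}\frac{x^k}{k!}W_k+r\,\mathbf e,\qquad
\bar F:=\sum_{k<N}\frac{x^k}{k!}F^k,\qquad
\bar G:=\sum_{k<N}\frac{x^k}{k!}G^k+\sigma\tilde r\,\mathbf e,
\]
and $b:=W_N-r^{(N)}(0)\,\mathbf e$. Then $[b]\lesssim1$, and \eqref{Wk} says that
\begin{equation}\label{eqP}
\sigma P_x=\pa_z\bar F+\bar G-\frac{x^{N-1}}{(N-1)!}\,\sigma b.
\end{equation}
By \eqref{data}, $\cJ P=\xi^0+Lt\,\cJ W_1+O(L^2)$ in $\cA$. By Lemma \ref{lem-alg}, $(F,G)(\cJ P)$ and $(\bar F,\bar G)$ are therefore both equal to $(F^0,G^0)+Lt\,(F^1,G^1)+O(L^2)$ in $\cA$. By the definition of $(F^k,G^k)$, their $t$-derivatives of order less than $N$ agree at $t=0$. Hence
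\begin{equation}\label{res}
(F,G)(\cJ P)-(\bar F,\bar G)\in\cA_0,\qquad \|(F,G)(\cJ P)-(\bar F,\bar G)\|_{\cA}\lesssim L^2.
\end{equation}

{\it Step 2. Contraction.} In view of \eqref{eqP}, $W=P+h$ solves the equation in \eqref{NL} if $h$ solves \eqref{linN} with
\[
(f,g)=\mathcal N(h):=(F,G)\big(\cJ(P+h)\big)-(\bar F,\bar G)-(Ah,Bh).
\]
Let $h,\tilde h$ lie in the closed ball of radius $L$ in $\cX$. Then $\zeta=\cJ(P+h)-\xi^0$ and $\tilde\zeta=\cJ(P+\tilde h)-\xi^0$ are $O(L)$ in $\cA$, and $\mathcal N(h)-\mathcal N(\tilde h)=R(\zeta)-R(\tilde\zeta)$. Lemma \ref{lem-alg} and \eqref{res} give
\[
\mathcal N(h)\in\cA_0,\qquad \|\mathcal N(h)\|_{\cA}\lesssim L^2,\qquad \|\mathcal N(h)-\mathcal N(\tilde h)\|_{\cA}\lesssim L\|h-\tilde h\|_{\cX}.
\]
Let $\Phi(h)$ be the solution given by Proposition \ref{prop-lin} for the data $(\mathcal N(h),b)$. As $N\ge3$,
\[
\|\Phi(h)\|_{\cX}\lesssim L^{3/2},\qquad \|\Phi(h)-\Phi(\tilde h)\|_{\cX}\lesssim L^{1/2}\|h-\tilde h\|_{\cX}.
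\]
For small $L$, the map $\Phi$ is a contraction of the ball. Let $h$ be its fixed point.

{\it Step 3. Boundary conditions.} The initial condition and the Dirichlet conditions hold for $P$ by Lemma \ref{lem-data}, hence for $W=P+h$. For NBC, the second component of $Ah+f=F(\cJ W)-\bar F$ vanishes at $z=0$. So does that of $\bar F$, since each of its terms contains a factor $T_k'$ with $k<N$. Thus $aT_z=0$ at $z=0$, where $a=1+O(L)$.
\end{proof}

\subsection{Conclusion}\label{sec-concl}
Write $\xi=\cJ W$, so that $a=\xi_1/\xi_2$. By Proposition \ref{prop-nl}, Lemma \ref{lem-alg} and \eqref{emb}, we can now fix $L$ so small that
\begin{equation}\label{small}
\tfrac12\le\xi_1,\ \xi_2,\ a\le2,\qquad |au_z-u_0'|\le\tfrac14c_0,\qquad \|a^{-1}-1\|_{\cA}\le1.
\end{equation}
Let $\cB^{i,j}$ be the algebra of functions on $[0,L]\times[0,\infty)$ whose derivatives $\pa_x^{i'}\pa_z^{j'}$, for $i'\le i$ and $j'\le j$, are continuous and bounded. Let $\cB_w^{i,j}$ be the ideal in which these derivatives are $O(1/w(z))$. Finally, set
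\[
\cC^s:=\bigcap_{2i+j\le s}\cB^{i,j},\qquad \cC_w^s:=\bigcap_{2i+j\le s}\cB_w^{i,j}.
\]
Each membership asserted below comes with a bound for the corresponding norm.

\begin{lemma}\label{lem-reg}
We have $W-W_e\in\cC_w^{2m+2}$ and $\xi\in\cC^{2m+1}$.
\end{lemma}

\begin{proof}
The embedding \eqref{emb} for $\xi-\xi^0$, together with $H^1(I_n)\subset C(\bar I_n)$, gives
\begin{equation}\label{base}
W-W_e\in\cB_w^{m+1,0},\qquad \xi-\xi^0\in\cB_w^{m,0}.
\end{equation}
It remains to show that
\begin{equation}\label{ind}
\xi\in\cB^{i,j}\quad\text{and}\quad W-W_e\in\cB_w^{i,j+1}\qquad\text{whenever }2i+j\le2m+1.
\end{equation}
We use induction on $j$, the case $j=0$ being contained in \eqref{base}. Let $j\ge1$. The case $(i,j-1)$ gives $W-W_e\in\cB_w^{i,j}$ and $F(\xi),G(\xi)\in\cB_w^{i,j-1}$. Also $W_x\in\cB_w^{i,j-1}$, by \eqref{base} if $j=1$ and by the case $(i+1,j-2)$ if $j\ge2$. The equation $\pa_zF(\xi)=\sigma W_x-G(\xi)$ now shows that $F(\xi)\in\cB_w^{i,j}$.

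The bound on $W$ gives $\xi_2\in\cB^{i,j}$, and the same for $\xi_1$ on $\{z\ge1\}$. On $\{z\le2\}$ we integrate the identity $\mu(u^2)_z=2u_0\xi_2F_1(\xi)$ to find
\[
\xi_1^2=\frac2\mu\,\cM\big(\xi_2F_1(\xi)\big).
\]
By \eqref{avg} and $\xi_1\ge\frac12$, it follows that $\xi_1\in\cB^{i,j}$. Hence $W_z=a^{-1}(F_1/\mu,\,2F_2/\kappa)\in\cB_w^{i,j}$, which proves \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
{\it Step 1. Return to the physical variables.} Define
\[
\gamma(x,z):=\int_0^za^{-1},\qquad q:=\gamma_x,\qquad v:=uq.
\]
By \eqref{small}, \eqref{emb} and $l>1$, we have $a^{-1}-1\in C^{m+1}([0,L];L^1(\R_+))$. So $q\in\cB^{m,0}$. Moreover $q_z=(a^{-1})_x\in\cC^{2m-1}$ by Lemma \ref{lem-reg}. Therefore $q,v\in\cC^{2m}$.

The map $(x,z)\mapsto(x,y)=(x,\gamma(x,z))$ is a $C^1$ diffeomorphism of $[0,L]\times[0,\infty)$. It is the identity at $x=0$, and $z/2\le y\le2z$. The derivatives in the variables $(x,y)$ are
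\begin{equation}\label{chain}
\pa_y=a\pa_z,\qquad \pa_x|_y=\pa_x|_z-qa\pa_z.
\end{equation}
The function $\psi=\int_0^z\sigma$ thus satisfies $\psi_y=\rho u$ and $\psi_x=-\rho v$, which gives the first equation of \eqref{P}. Multiplying \eqref{Lag} by $a$ gives the other two. The conditions \eqref{BC} follow from \eqref{NL}, Lemma \ref{lem-reg} and $q|_{z=0}=0$. Formula \eqref{v0} then follows from \eqref{DW}.

{\it Step 2. The bounds.} Since $a\in\cC^{2m+1}$ and $qa\in\cC^{2m}$, the operators \eqref{chain} map $\cC^s$ into $\cC^{s-1}$ and $\cC^{s-2}$ respectively, for $s\le2m+2$ and as long as the index stays nonnegative. The same holds for $\cC^s_w$. As $w(y)$ and $w(z)$ are comparable, Lemma \ref{lem-reg} and $v\in\cC^{2m}$ yield \eqref{est}.

The lower bounds \eqref{low} follow from \eqref{pos} and \eqref{small}. Choose $y_0$ such that $u_0'\ge\frac34u_0'(0)$ on $[0,2y_0]$. Since $u_0'(0)\ge c_0$, \eqref{small} gives $u_y=au_z\ge\frac12u_0'(0)$ for $y\le y_0$. Finally, $u$ and $u_x$ are $O(y)$, so the mass equation gives $v=O(y^2)$. The momentum equation then gives $u_{yy}=O(y^2)$, which completes \eqref{wall}.

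{\it Step 3. Uniqueness.} Take two solutions in the stated class. In this step constants may depend on them. For each of the two, $u_x=O(y)$ and $v=O(y^2)$ as in Step 2. Hence $q$, $Du/u$, $DT/T$ and $DW_y$ are bounded. In its own coordinates \eqref{psi}, each solution satisfies \eqref{NL}, and the last three quantities are the $x$-derivatives of $\log\xi_1$, $\log\xi_2$ and $aW_z$. Therefore $|\xi-\xi^0|\lesssim x$.

On a short interval $[0,L']$, the difference $\eta$ of the two solutions of \eqref{NL} is thus a weak solution of \eqref{lin}, with $L'$ in place of $L$, such that
\[
\eta(0)=0,\qquad |f|+|g|\lesssim L'|\cJ\eta|.
\]
For small $L'$, \eqref{energy} with $\phi=1$ forces $\eta=0$. Since $W$ determines $\gamma$ and $v$, the solutions agree on $[0,L']$. If they agree on $[0,x_0]$ with $x_0<L$, the argument can be restarted at $x_0$, because the common profile there is bounded in $C^2$ and satisfies \eqref{pos} with some constant. By continuity they agree on $[0,L]$.
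\end{proof}

\appendix

\section{Formal expansions at the inflow}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-data}]
At $x=0$ we have $z=y$. All identities below are identities between the formal derivatives of Section \ref{sec-comp}. They are classical for $y>0$, where $\hat W_k\in C^{2(N-k)}$ and $\hat q_k\in C^{2(N-k)-1}$. Sobolev spaces are taken on $(0,1)$.

\smallskip
{\it Step 1. $\hat W_k\in H^2$ for $k<N$.} We apply $\pa_x^k$ to
\begin{equation}\label{A1}
\mu u_{yy}=\rho uS_1,\qquad \kappa T_{yy}=2\rho uS_2-\mu u_y^2,
\end{equation}
and express $\hat S_j$ through \eqref{rec} for $j\le N-2$. If $1\le k<N$ and $\hat W_j'$ is bounded for all $j<k$, then \eqref{K} gives
\[
|\hat W_k''|\lesssim1+|\hat W_k'|+y|\hat S_{N-1}|\qquad\text{on }(0,1).
\]
By the mean value theorem, each component of $\hat W_k'$ is $O(1)$ at some point of $[\frac12,1]$. The inequality for $\hat u_k''$ does not involve $\hat T_k'$. So Gronwall's inequality bounds first $\hat u_k'$ and then $\hat T_k'$, and $\hat W_k''\in L^2$. The claim follows by induction on $k$.

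If, instead of (C2), we know that $\hat q_{N-1}$ and $\hat W_N$ are bounded, we may use \eqref{rec} for $j=N-1$ too. The same argument then bounds all $\hat W_k'$ with $k<N$, hence $\hat S_{N-1}$, and (C2) holds.

\smallskip
{\it Step 2. $\hat W_k\in H^s$ for $1\le s\le2(N-k)$.} Suppose this is known up to some $s\ge2$, and let $s+1\le2(N-k)$. Then $\hat W_0,\dots,\hat W_k\in H^s$ and $\hat W_{k+1}\in H^{s-1}$. Since
\[
\rho uS=\rho uW_x+\rho vW_y,\qquad \rho v=-\int_0^y(\rho u)_x,
\]
the $k$-th derivatives in $x$ of the right sides of \eqref{A1} lie in the algebra $H^{s-1}$. Thus $\hat W_k\in H^{s+1}$, which proves the claim. Applying \eqref{Hardy} to $q=(\rho v/y)/(\rho u/y)$, and then using \eqref{rec}, we also get
\begin{equation}\label{A2}
\hat q_k,\ \hat S_k\in H^{2(N-k)-2}\qquad\text{for }k\le N-2.
\end{equation}

{\it Step 3. Identification of $W_k$.} We have $\pa_yD=(D+q_y)\pa_y$ and $D(\rho u)=-\rho uq_y$. So $D$ commutes with $\pa_\psi:=(\rho u)^{-1}\pa_y$. Moreover,
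\[
S=\Big(\mu\,\pa_\psi(\rho u\,\pa_\psi u),\ \frac\kappa2\,\pa_\psi(\rho u\,\pa_\psi T)+\frac\mu2\,\rho u\,(\pa_\psi u)^2\Big).
\]
Apply $D^k$ and set $x=0$, where $\pa_\psi=\sigma^{-1}\pa_z$. The result is the recursion \eqref{Wk}. Hence, for $k<N$,
\begin{equation}\label{A3}
W_k=D^kW|_{x=0},\qquad W_{k+1}=D^kS|_{x=0}.
\end{equation}

{\it Step 4. The bounds.} By \eqref{A3}, $W_{k+1}-\hat S_k$ is a polynomial in the functions $\pa_y^j\hat q_i$ and $\pa_y^j\hat S_i$ with $2i+j\le2k-1$. By \eqref{A2} it lies in $H^{2(N-k)-1}$. Together with \eqref{A2} and (C2), this gives
\[
W_1,\dots,W_{N-1}\in H^2(0,1),\qquad \sqrt z\,W_N\in L^2(0,1).
\]
For $z\ge\frac12$, the recursion \eqref{Wk} expresses $W_k$, $k\ge1$, as a polynomial in $1/u_0$, $1/T_0$, $W_0$ and the derivatives of $W_0$ up to order $2k$. Every term contains a derivative, so $|\pa_z^jW_k|\lesssim1/w$ there for $2k+j\le2N$.

\smallskip
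{\it Step 5. The wall values.} Let $k<N$. Every term of $(D^k-\pa_x^k)W$ contains a factor $\pa_x^iq$ with $i<k$. Every term of $\pa_yD^kT=(D+q_y)^kT_y$ contains such a factor, or a factor $\pa_x^iT_y$ with $i\le k$. By Step 2, all factors are continuous up to $y=0$. Since $\hat q_i(0)=0$, the wall values of $W_k$ follow from (C1). Finally, $u_k(0)=0$, \eqref{Hardy} and Step 4 give \eqref{data}.
\end{proof}

\begin{remark}\label{remK}
For $m\ge7$, a bound for $(u,T)$ up to order $2i+j\le2m$ cannot depend only on $c_0$ and on weighted norms of the first $2m+6$ derivatives of the data. Take smooth data with $T_b\equiv1$ such that $u_0=y$ and $T_0=1-\frac{\mu}{2\kappa}y^2$ near $y=0$. All the formal $x$-derivatives vanish near $y=0$, so these data are compatible to every order. Add $\delta^{2m+6}\beta(y/\delta)$ to $T_0$, where $\beta\in C_c^\infty(0,\infty)$ equals $(s-1)^{2m}/(2m)!$ near $s=1$. The data remain compatible, and the norms in question stay bounded as $\delta\to0$.

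At $y=\delta$ only the derivative $T_0^{(2m)}$ has changed, by $\delta^6$. So \eqref{Wk} and \eqref{A3} give
\[
D^mT(0,\delta)=\Big(\frac{\kappa}{2\sigma(\delta)}\Big)^m\delta^6\longrightarrow\infty.
\]
On the other hand, a bound for $(u,T)$ up to order $2m$ would bound $q=(\rho v/y)/(\rho u/y)$ up to order $2m-2$ on $\{x=0,\ y\le1\}$, and hence would bound $D^mT$ there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, Local existence and regularity for a class of degenerate parabolic equations. {\it Math. Ann.} 280 (1988), 465--482.

\bibitem{Br} H. Brezis, {\it Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, New York, 2011.

\bibitem{CS} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum. {\it Comm. Pure Appl. Math.} 64 (2011), 328--366.

\bibitem{GI} Y. Guo, S. Iyer, Regularity and expansion for steady Prandtl equations. {\it Comm. Math. Phys.} 382 (2021), 1403--1447.

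\bibitem{GW} Y. Guo, Y. Wang, Steady Prandtl layer for compressible fluids. arXiv:2509.13988.

\bibitem{GW2} Y. Guo, Y. Wang, Validity of Prandtl expansion for steady compressible Navier-Stokes-Fourier flows. arXiv:2501.13360.

\bibitem{Iyer} S. Iyer, On global-in-$x$ stability of Blasius profiles. {\it Arch. Ration. Mech. Anal.} 237 (2020), 951--998.

\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems. {\it Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem{LW} Y. Li, Y. Wang, Asymptotic stability of steady Prandtl equations with suction. arXiv:2609.25702.

\bibitem{LM} J.-L. Lions, E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I. Springer, Berlin, 1972.

\bibitem{OS} O. A. Oleinik, V. N. Samokhin, {\it Mathematical Models in Boundary Layer Theory}. Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{WZ} Y. Wang, Z. Zhang, Global $C^\infty$ regularity of the steady Prandtl equation with favorable pressure gradient. {\it Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021), 1989--2004.

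\bibitem{WXY} Y.-G. Wang, F. Xie, T. Yang, Local well-posedness of Prandtl equations for compressible flow in two space variables. {\it SIAM J. Math. Anal.} 47 (2015), 321--346.

\bibitem{WZh} Y.-G. Wang, Y.-L. Zhao, Well-posedness of the compressible boundary layer equations with data in the Gevrey class. arXiv:2604.15878.

\end{thebibliography}

\end{document}
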